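\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sz}{\mathbb{S}_0}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}
\title[Corotational Beris--Edwards model]{Strong solutions for the corotational Beris--Edwards model: arbitrary domains and blow-up at a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

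\begin{abstract}
Abels, Dolzmann and Liu solved the corotational Beris--Edwards system with a $Q$-dependent viscosity for short times, in smooth domains and with zero boundary values. We extend local well-posedness to every bounded open set and all bounded Dirichlet data of finite energy. We then show that in three dimensions the restriction to short times cannot be removed. For a suitable smooth viscosity with positive upper and lower bounds, the unforced system has strong solutions that blow up in finite time. This happens in smooth domains, with constant nonzero boundary values, although $Q$ obeys a maximum principle. The singularity is asymptotically self-similar and lies on the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Continuum theories of nematic liquid crystals differ in how they record the local order. The Oseen--Frank and Ericksen--Leslie theories use a unit vector. The Beris--Edwards theory uses a field $Q$ with values in the space $\Sz$ of symmetric traceless $d\times d$ matrices. We study its corotational form, in which the flow rotates $Q$ but does not stretch it; that is, the alignment parameter $\xi$ is zero. With the elastic constant normalized to one, the system in a bounded open set $\Omega\subset\R^d$, $d=2,3$, is
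\begin{equation}\label{BE}
\begin{split}
\p_tu+u\cdot\nabla u+\nabla\pi&=\diverg\bigl(\nu(Q)D(u)+[Q,\Delta Q]-\nabla Q\odot\nabla Q\bigr),\\
\diverg u&=0,\\
\p_tQ+u\cdot\nabla Q-[W(u),Q]&=\Gamma\bigl(\Delta Q+L(Q)\bigr),
\end{split}
\end{equation}
with $u=0$ and $Q=Q_D$ on $\p\Omega$. Here $D(u)$ and $W(u)$ are the symmetric and skew parts of $\nabla u$, $[A,B]=AB-BA$, $\Gamma>0$, and
\[
L(Q)=-aQ+b\bigl(Q^2-\tfrac1d\tr(Q^2)\mathbb I\bigr)-c\tr(Q^2)Q,\qquad a,b,c\in\R.
\]
We identify the time-independent datum $Q_D\in H^1\cap L^\infty$ with its harmonic extension.

Paicu and Zarnescu \cite{PZ} analysed \eqref{BE} in the whole space. Our starting point is the theorem of Abels, Dolzmann and Liu \cite{ADL}. They assume $\p\Omega\in C^4$, $Q_D=0$ and
\begin{equation}\label{visc}
\nu\in C^2,\qquad 0<\inf\nu\le\sup\nu<\infty,
\end{equation}
and for data in $H^1_{0,\sigma}\times(H^2\cap H^1_0)$ they find $T>0$ and a unique solution with
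\begin{equation}\label{class}
u\in H^1(0,T;L^2_\sigma)\cap L^2(0,T;H^2),\qquad Q\in H^1(0,T;H^1)\cap L^2(0,T;H^3).
\end{equation}
Inhomogeneous boundary values and general $\xi$ are treated in \cite{ADL2,LW} under a compatibility condition on the data. Maximal regularity approaches for general $\xi$ are given in \cite{HHW} for smooth bounded domains and in \cite{BM} for the half-space. For constant viscosity, Huang, Lin, Liu and Xu \cite{HLLX} recently proved global regularity of the corotational system in smooth planar domains. Lipschitz domains have been considered for a simplified director model \cite{CHT}. As far as we know, the literature contains no strong theory of \eqref{BE} in rough domains, and it leaves open whether $T=\infty$ is always possible for $d=3$.

Our first result needs no regularity of the boundary. Write $w=(u,q)$, $q=Q-Q_D$, and set
\[
\HH=L^2_\sigma\times H^1_0,\quad \VV=H^1_{0,\sigma}\times\{q\in H^1_0:\Delta q\in L^2\},\quad X=(\HH,\VV)_{1-2/p,\,p}.
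\]
The space $\VV$ is the data space of \cite{ADL}. As $p\searrow4$, the larger space $X$ approaches the scaling-critical regularity for $d=3$.

\begin{theorem}\label{thm1}
Let $\Omega\subset\R^d$, $d=2,3$, be bounded and open. Let $\nu:\Sz\to(0,\infty)$ be locally Lipschitz, $Q_D\in H^1\cap L^\infty$, and $4<p<\infty$. For every initial value in $X$, system \eqref{BE} has a unique maximal solution
\[
w\in L^p_{loc}([0,T_*);\VV)\cap W^{1,p}_{loc}([0,T_*);\VV').
\]
If $T_*<\infty$, then $\|w(t)\|_\VV\to\infty$ as $t\to T_*$. If $\nu\in C^1$, then
\[
w\in W^{1,p}_{loc}((0,T_*);\VV)\cap C^1((0,T_*);\HH).
\]
If in addition $\p\Omega\in C^3$ and $Q_D\in H^3$, then $(u,Q)\in L^\infty_{loc}((0,T_*);H^2\times H^3)$.
\end{theorem}

The main result is that $T_*$ can be finite. Let $\R^3_+=\{x_3>0\}$ and
\[
Q_*=s\bigl(e_3\otimes e_3-\tfrac13\mathbb I\bigr).
\]
This is the usual homeotropic anchoring at the wall $\{x_3=0\}$.

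\begin{theorem}\label{thm2}
Let $d=3$, $s\ne0$ and $\nu_0>0$. There is $\Gamma_0>0$ such that for all $\Gamma\in(0,\Gamma_0)$ and $\eps_0>0$ there exist a viscosity
\[
\nu\in C^\infty(\Sz),\qquad \nu\ge\nu_0,\qquad \nu(Q)=\nu_0\ \text{ for }|Q-Q_*|\ge\eps_0,
\]
and fields $U_*\not\equiv0$, $\Phi\not\equiv Q_*$ on $\R^3_+$ with the following property.

Let $a,b,c\in\R$. Let $\Omega$ be a bounded open set that coincides with $\R^3_+$ near $0$, and let $Q_D=Q_*$ on $\p\Omega$ near $0$. Then there are initial data in $\VV$ for which $T_*<\infty$ and, as $t\to T_*$,
\begin{align*}
\sqrt{T_*-t}\;u\bigl(\sqrt{T_*-t}\;\cdot\,,t\bigr)&\to U_*&&\text{in }L^3_{loc},\\
Q\bigl(\sqrt{T_*-t}\;\cdot\,,t\bigr)&\to\Phi&&\text{locally uniformly}.
\end{align*}
In particular, $\liminf_{t\to T_*}(T_*-t)^{1/4}\|\nabla u(t)\|_{L^2}>0$. Moreover,
\[
\sup_{t<T_*}\|Q(t)-Q_*\|_{L^\infty}\le\|Q_D-Q_*\|_{L^\infty}+\eps_0 .
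\]
If $\p\Omega\in C^3$ and $Q_D\in H^3$, the solution satisfies \eqref{class} for every $T<T_*$.
\end{theorem}

The viscosity satisfies \eqref{visc}. Thus the theorem of \cite{ADL} has no global version once its boundary value $0$ is replaced by the constant $Q_*$, however small $s\ne0$ is. The result has limits: $\Gamma$ is small, and $\nu$ is specially constructed and is not claimed to be frame-indifferent. We prove no blow-up for constant viscosity or for $Q_D=0$. For $Q_D=0$ the system contains the unforced Navier--Stokes equations.

The mechanism is as follows. For small $\Gamma$, the fluid near $Q_*$ responds like an elastic medium. A thin ring of high viscosity can hold this medium under tension. If the place where the viscosity is high moves inwards, the stored energy is concentrated and little of it is dissipated. In three dimensions this is enough to sustain a self-similar solution.

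Two difficulties are specific to the corotational model. First, $|Q|^2$ loses $2\Gamma|\nabla Q|^2$ at every scale, and the flow cannot restore it. This rules out our construction in the interior (Remark \ref{rem}); at the boundary, the anchoring makes up the loss. Second, the position of the ring must be recognized from the value of $Q$, which to first order consists of a single tilt angle. We use in addition the second-order change of the eigenvalues. Realizing a prescribed coefficient as a function of the solution is a classical device for parabolic systems, see \cite{SJ,Mooney}. Here only one scalar coefficient is available.

Section \ref{sec2} collects estimates that do not depend on the domain, and Section \ref{sec3} proves Theorem \ref{thm1}. Sections \ref{sec4}--\ref{sec6} construct a self-similar solution in $\R^3_+$ for $L=0$. Section \ref{sec7} transfers it to $\Omega$ and to general $L$.

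\section{Preliminaries}\label{sec2}

\subsection{Notation and function spaces}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2$. Further, $(\nabla u)_{ij}=\p_ju_i$, $(\nabla Q\odot\nabla Q)_{ij}=\p_iQ:\p_jQ$, and $\langle y\rangle=(1+|y|^2)^{1/2}$. The spaces $L^2_\sigma$ and $H^1_{0,\sigma}$ are the closures of the solenoidal test fields. We use the homogeneous norms
\[
\|w\|_\HH^2=\|u\|^2+\|\nabla q\|^2,\qquad \|w\|_\VV^2=\|\nabla u\|^2+\|\Delta q\|^2 .
\]
In the Gelfand triple $\VV\subset\HH\subset\VV'$ we have $\VV'=(H^1_{0,\sigma})'\times L^2$, where $g\in L^2$ acts by $q\mapsto-(g,\Delta q)$. By the spectral theorem, $X=(\VV',\VV)_{1-1/p,p}$, and interpolation between these spaces holds with constants independent of $\Omega$. On $\R^3_+$, the spaces $\HH$ and $\VV$ are the completions of the fields with bounded support.

Let $B_R=\{y\in\R^3_+:|y|<R\}$ and $A_R=B_{2R}\setminus\overline{B_R}$. Let $\chi_R=\chi(\cdot/R)$ be a radial cut-off with values in $[0,1]$, equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$. With the Bogovskii operator $\mathcal B_R$ of $A_R$ we define the solenoidal cut-off
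\[
\CC_R(u,q)=\bigl(\chi_Ru-\mathcal B_R(u\cdot\nabla\chi_R),\ \chi_Rq\bigr).
\]
The correction lies in $H^1_0(A_R)$, and its gradient has norm at most $CR^{-1}\|u\|_{L^2(A_R)}$.

\subsection{Inequalities}
In a rough domain, $\Delta q\in L^2$ gives no higher integrability of $\nabla q$. We use multiplier norms instead:
\begin{gather*}
\|f\|_{\mathcal M}=\sup\{\|fv\|:v\in C_0^\infty(\Omega),\ \|\nabla v\|\le1\},\\
|w|_*=\|u\|_{\mathcal M}+\|\nabla q\|_{\mathcal M}+\|q\|_{L^\infty}.
\end{gather*}
For $d=3$ these are invariant under the scaling of \eqref{BE}. Sobolev's inequality on dyadic annuli and Hardy's inequality give
\begin{equation}\label{annuli}
\|f\|_{\mathcal M}\le C\sup_{R>0}\|f\|_{L^3(R<|x|<2R)}.
\end{equation}

\begin{lemma}\label{mult}
We have $\|\nabla Q_D\|_{\mathcal M}\le2\|Q_D\|_{L^\infty}$ and
\[
|w|_*\le C\|w\|_\HH^{1/2}\|w\|_\VV^{1/2}.
\]
For $d=3$ the constant is independent of $\Omega$.
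\end{lemma}

\begin{proof}
The Dirichlet heat kernel is dominated by the Gaussian, so $\|e^{t\Delta}\|_{L^2\to L^\infty}\le Ct^{-3/4}$. For $d=2$ we also use the exponential decay of the semigroup here. Hence
\[
\|\Delta e^{t\Delta}q\|_{L^\infty}\le C\min\bigl(t^{-3/4}\|\Delta q\|,\ t^{-5/4}\|\nabla q\|\bigr).
\]
Integration over $t>0$ gives the bound for $\|q\|_{L^\infty}$, which for $d=3$ is due to Xie \cite{Xie}.

Let $P\in H^1\cap L^\infty$ with $\Delta P\in L^2$. Testing $\Delta P$ with $v^2P$ yields
\[
\int v^2|\nabla P|^2\le4\|P\|_{L^\infty}^2\|\nabla v\|^2+2\|v\|_{L^6}^2\|P\|_{L^6}\|\Delta P\|.
\]
We apply this to $Q_D$ and to $q$. Finally, $\|u\|_{\mathcal M}\le C\|u\|_{L^3}\le C\|u\|^{1/2}\|\nabla u\|^{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\noindent\textit{Step 1: Reformulation.}
Put $S_Qv=[W(v),Q]-v\cdot\nabla Q$. For $\hat w=(\hat u,\hat Q-Q_D)$ define $\A(\hat w):\VV\to\VV'$ by
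\begin{align*}
\langle\A(\hat w)(u,q),(v,\tilde q)\rangle={}&(\nu(\hat Q)D(u),D(v))-(u\otimes\hat u,\nabla v)+\Gamma(\Delta q,\Delta\tilde q)\\
&+(S_{\hat Q}u,\Delta\tilde q)-(\Delta q,S_{\hat Q}v).
\end{align*}
The elastic force in \eqref{BE}, tested with a solenoidal $v$, equals $(\Delta Q,S_Qv)$. So \eqref{BE} reads
\begin{equation}\label{abstract}
w'+\A(w)w=(0,\Gamma L(Q)).
\end{equation}
By Lemma \ref{mult}, $\A$ and the right-hand side are Lipschitz with respect to $|\cdot|_*$ on $|\cdot|_*$-bounded sets. They are $C^1$ if $\nu$ is. Since $p>4$, we have $|w|_*\le C\|w\|_X$.

On the diagonal the convective term vanishes and the coupling terms cancel, as in \cite{PZ,ADL}. By Korn's identity, $\A(\hat w)$ is therefore coercive. Thus $-\A(\hat w)$ generates a bounded analytic semigroup on the Hilbert space $\VV'$, with domain $\VV$. By de Simon's theorem \cite{dS} it has maximal $L^p$-regularity. The constants depend only on $p$ and on the bounds for continuity and coercivity.

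\medskip\noindent\textit{Step 2: Existence and time regularity.}
As in \cite{HHW}, we now use quasilinear theory in the following form \cite[Theorems 5.1.1 and 5.2.1]{PS}. Suppose that the operator and the right-hand side are locally Lipschitz on the trace space $X$, and that each frozen operator has maximal $L^p$-regularity. Then there is a unique local solution in $L^p(\VV)\cap W^{1,p}(\VV')$, and the existence time is locally uniform in the datum. If both maps are $C^1$, then $tw'$ belongs to the same class as $w$.

This gives existence, uniqueness and time regularity. The blow-up alternative follows because bounded subsets of $\VV$ are relatively compact in $X$.

\medskip\noindent\textit{Step 3: Spatial regularity.}
Following \cite{LW}, we eliminate $\Delta Q$ from the momentum equation:
\begin{multline*}
(\nu D(u),D(v))+\Gamma^{-1}([W(u),Q],[W(v),Q])
=\Gamma^{-1}(\p_tQ+u\cdot\nabla Q,[W(v),Q])\\
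+(u\otimes u+\nabla Q\odot\nabla Q,\nabla v)-(\p_tu,v).
\end{multline*}
Let $\p\Omega\in C^3$, $Q_D\in H^3$ and $t>0$. Then $Q\in H^2$, and this is a generalized Stokes system with coefficients in $W^{1,6}$. It is strongly elliptic after we add a multiple of the null form $(\nabla u^T,\nabla v)$.

The right-hand side lies in $W^{-1,3}$. The $W^{1,3}$-estimate for such systems \cite{DK} gives $\nabla u\in L^3$, and hence $Q\in W^{2,3}$. Now the right-hand side and $|\nabla Q||\nabla u|$ lie in $L^2$. The $H^2$-estimate \cite{GM} gives $u\in H^2$, and the equation for $Q$ gives $Q\in H^3$. All bounds are locally uniform in $t$. \qed

\section{The linearized system in the half-space}\label{sec4}

\subsection{Self-similar variables}
A \emph{profile of degree $k$} is a function $f$ on $\R^3_+$ that stands for $|t|^{k/2}f(y/\sqrt{|t|})$, $t<0$. The time derivative has the profile
\[
\dot f=\tfrac12(y\cdot\nabla f-kf)
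\]
of degree $k-2$. Velocities have degree $-1$, order parameters degree $0$, and stresses degree $-2$. With $\beta=\sqrt2/s$ and parameters $\eps,\ell,\gamma>0$ we set
\begin{equation}\label{ansatz}
\begin{gathered}
y=\frac{x}{\ell\sqrt{|t|}},\qquad u=\frac{\eps\beta\ell}{\sqrt{|t|}}\,U(y),\qquad Q=Q_*+\eps\phi(y),\\
\nu(Q)=\nu_0+\frac{m(y)}{\beta^2\ell^2},\qquad\Gamma=\gamma\ell^2,\qquad\kappa=\beta^2\ell^4,\qquad\mu=\tfrac12\nu_0\beta^2\ell^2 .
\end{gathered}
\end{equation}
For $L=0$, system \eqref{BE} becomes
\begin{equation}\label{lin}
\begin{split}
\kappa(\dot U,v)+\mu(\nabla U,\nabla v)-\beta(\Delta\phi,[W(v),Q_*])&=-(F,\nabla v),\\
\dot\phi-\gamma\Delta\phi-\beta[W(U),Q_*]&=G
\end{split}
\end{equation}
for all solenoidal test fields $v$. Here $\diverg U=0$, both $U$ and $\phi$ vanish on the wall, and
\begin{equation}\label{FG}
\begin{gathered}
(F,G)=(mD(U),0)+\eps\mathcal N(U,\phi),\\
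\mathcal N=\beta\bigl([\phi,\Delta\phi]-\nabla\phi\odot\nabla\phi-\kappa U\otimes U,\ [W(U),\phi]-U\cdot\nabla\phi\bigr).
\end{gathered}
\end{equation}

In Sections \ref{sec4}--\ref{sec6}, velocities and tensors are equivariant under all orthogonal maps that fix $e_3$. In cylindrical coordinates $(\rho,\varphi,z)$, the field $U$ is then axisymmetric without swirl, and $\curl U$ is \emph{azimuthal}, that is, of the form $f(\rho,z)e_\varphi$. We describe the tilt by
\[
n=\sqrt2(\phi_{13},\phi_{23})=\theta e_\rho,\qquad\vt=\theta e_\varphi .
\]
The coupling term in the first line of \eqref{lin} is $-(\Delta\vt,\curl v)$. For $G=0$ we may take the other components of $\phi$ to be zero, and the second line becomes
\begin{equation}\label{tilt}
\dot\vt-\gamma\Delta\vt=\curl U .
\end{equation}

\subsection{Solvability in weighted spaces}
For $0<\alpha<1/2$ define spaces $\mathcal Y$ and $\mathcal Z$ by the norms
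\[
\|(F,G)\|_{\mathcal Y}=\|\langle y\rangle^\alpha(F,G,\dot F,\dot G)\|,\qquad
\|(U,\phi)\|_{\mathcal Z}=\|\langle y\rangle^\alpha(\dot U,\nabla\dot\phi)\|_{H^1}.
\]
In $\mathcal Z$ we require $(\dot U,\dot\phi)\in\HH\cap\VV$ and
\begin{equation}\label{recover}
U(y)=2\int_0^1\dot U(\tau y)\,d\tau,\qquad\phi(y)=2\int_0^1\dot\phi(\tau y)\,\frac{d\tau}\tau .
\end{equation}

\begin{lemma}\label{weighted}
Fix $\gamma,\ell>0$. If $\alpha$ is small enough, \eqref{lin} has a bounded linear solution operator $\mathcal Y\to\mathcal Z$. Moreover,
\begin{equation}\label{Zb}
\|\langle y\rangle^\alpha(\nabla U,\nabla^2\phi)\|+\|\phi\|_{L^\infty}+\sup_R\|(U,\nabla\phi)\|_{L^3(A_R)}\le C\|(U,\phi)\|_{\mathcal Z},
\end{equation}
and $\mathcal N:\mathcal Z\to\mathcal Y$ is a bounded quadratic map.
\end{lemma}

\begin{proof}
\textit{Step 1: Existence.}
Differentiate the time-dependent form of \eqref{lin} in $t$. The new forcing has $L^2$-norm $O(|t|^{-5/4})$, which is square integrable at $-\infty$. Lions' theorem gives a unique finite-energy solution whose energy vanishes at $-\infty$. By uniqueness it is self-similar and equivariant. Its energy identity is
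\begin{multline}\label{energy}
\tfrac34\bigl(\kappa\|\dot U\|^2+\|\nabla\dot\phi\|^2\bigr)+\mu\|\nabla\dot U\|^2+\gamma\|\Delta\dot\phi\|^2\\
=-(\dot F,\nabla\dot U)-(\dot G,\Delta\dot\phi).
\end{multline}
Integration in time from $-\infty$, which is \eqref{recover}, gives a solution of \eqref{lin}.

\medskip\noindent\textit{Step 2: Decay.}
We use hole-filling. Let $e(R)$ be the integral of $|\dot U|^2+|\nabla\dot U|^2+|\nabla\dot\phi|^2+|\Delta\dot\phi|^2$ over $|y|>R$. Test the differentiated system with $\CC_R(\dot U,\dot\phi)$, $R\ge1$, and subtract the result from \eqref{energy}. All error terms are integrals over $A_R$. We integrate the terms with $y\cdot\nabla$ by parts and use $\|\dot\phi\|_{L^2(A_R)}\le CR\|\nabla\dot\phi\|_{L^2(A_R)}$. This gives
\[
e(2R)\le C\bigl(e(R)-e(2R)\bigr)+C\|(\dot F,\dot G)\|^2_{L^2(|y|>R)}.
\]
Choose $\alpha$ with $4^\alpha C/(C+1)<1$ and sum over dyadic $R$ with weights $R^{2\alpha}$. Together with local $H^2$-estimates for the Laplacian, this proves the bound in $\mathcal Z$.

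\medskip\noindent\textit{Step 3: Products.}
The inequalities of Sobolev and Agmon give
\[
\|\dot\phi\|_{L^\infty(A_R)}+\|(\dot U,\nabla\dot\phi)\|_{L^3(A_R)}\le C\min(R^{1/2},R^{-\alpha})\|(U,\phi)\|_{\mathcal Z}.
\]
Now \eqref{Zb} follows from \eqref{recover}; its first term uses $\int_0^1\tau^{-1/2-\alpha}d\tau<\infty$. Sobolev's inequality outside $B_R$ also bounds
\[
\sum_{R\in2^{\mathbb Z}}\langle R\rangle^{2\alpha}\|(U,\nabla\phi)\|^2_{L^6(A_R)},
\]
where for $R<1$ we use Hardy's inequality as well. The same bounds hold for $(\dot U,\dot\phi)$. Each term of $\mathcal N$ and $\dot{\mathcal N}$ is then estimated on each $A_R$ as a product $L^\infty\cdot L^2$ or $L^3\cdot L^6$.
\end{proof}

For azimuthal fields no weight is needed:
\begin{equation}\label{axis}
\|\vt\|_{L^\infty}+\|\nabla\vt\|_{L^6}+\|\nabla^2\vt\|\le C\|\nabla\dot\vt\|_{H^1}.
\end{equation}
Indeed, $\dot\vt\in W^{1,6}$ vanishes on the axis, and a circle of radius $\rho>1$ carries about $\rho$ disjoint unit balls. Hence $|\dot\vt|\le C\min(\rho^{1/2},\rho^{-1/6})\|\nabla\dot\vt\|_{H^1}$, and \eqref{recover} applies.

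\subsection{The limit $\ell\to0$}
Let $K\subset\R^3_+$ be compact and axisymmetric, and let $\Sigma\in L^2(K;\Sz)$. We solve \eqref{lin} explicitly for $\kappa=\mu=0$, $(F,G)=(\Sigma,0)$ and $\gamma\le1$.

Put $R_-=|y-y'|$ and $R_+^2=R_-^2+4zz'$. Boggio's Green functions for $\Delta^2$ and $(-\Delta)^3$ with Dirichlet conditions on $\R^3_+$ are, see \cite{GGS},
\begin{align*}
G_2&=\frac1{8\pi}\Bigl(R_+-R_--\frac{2zz'}{R_+}\Bigr),\\
G_3&=\frac1{96\pi}\Bigl(R_-^3-R_+^3+6zz'R_+-\frac{6z^2z'^2}{R_+}\Bigr).
\end{align*}
Let $\Psi_j$ be the potential of the azimuthal field $\curl\diverg\Sigma$ with kernel $G_j$. Define
\[
V=\curl\Psi_2,\qquad\psi=\curl\Psi_3,\qquad\vt^0=\curl\psi,\qquad h=-\Delta\vt^0-\curl V.
\]
The displacement $\psi$ has degree $1$. The fields $V,\psi,\vt^0$ vanish on the wall, and $h$ is harmonic. Harmonic azimuthal fields are orthogonal to $\curl v$ for solenoidal $v$. Therefore
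\begin{equation}\label{static}
(\nabla V,\nabla v)=-(\Delta\vt^0,\curl v)=-(\Sigma,D(v)).
\end{equation}
An azimuthal source has zero horizontal means, which gains one power of decay. So outside any neighbourhood of $K$,
\begin{equation}\label{kernel}
\langle y\rangle^{1+i}|\nabla^i\Psi_3|+\langle y\rangle^{2+i}|\nabla^i\Psi_2|+\langle y\rangle^{4+i}|\nabla^ih|\le C_i\|\Sigma\|_{L^1}.
\end{equation}
For $h$ this holds everywhere. Taking $v=\psi,\dot\psi,V$ in \eqref{static} gives
\begin{equation}\label{work}
\begin{gathered}
(\Sigma,D(\psi))=-\|\nabla\vt^0\|^2,\qquad(\Sigma,D(\dot\psi))=\tfrac14\|\nabla\vt^0\|^2,\\
(\Sigma,D(V))=-\|\nabla V\|^2.
\end{gathered}
\end{equation}
The positive sign in the second identity reflects that the energy is supercritical in three dimensions. It drives the construction.

The pair $(\dot\psi+\gamma V,\vt^0)$ solves \eqref{tilt} up to the error $\gamma h$. To remove this error, let $\Delta'$ be the horizontal Laplacian and define harmonic self-similar fields by
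\[
h_1(t)=2\gamma\int_{-\infty}^te^{4\gamma(t-t')\Delta'}\p_zh(t')\,dt',\qquad h_2=h-2\p_zh_1.
\]
Then $\dot h_1=2\gamma\p_zh_2$. Put $\vt^1=zh_1$ and $U^1=-\frac\gamma2\curl(z^2h_2)$. Both vanish on the wall, $\Delta\vt^1$ is harmonic, and
\[
\curl U^1=\gamma h_2+2\gamma z\p_zh_2=\dot\vt^1-\gamma\Delta\vt^1+\gamma h.
\]
Hence the limit problem is solved by
\[
U^\circ=\dot\psi+\gamma V+U^1,\qquad\vt^\circ=\vt^0+\vt^1.
\]
We write $U^\circ[\Sigma]$ and so on to show the dependence on $\Sigma$.

By \eqref{kernel}, $\|h_1\|_{L^\infty}+\|\nabla h_1\|_{H^i}\le C_i\gamma\|\Sigma\|_{L^1}$. For harmonic $f$, the function $z^i\nabla^if$ is controlled by $f$, both in $L^2$ and in $L^\infty$. With \eqref{axis} we obtain
\begin{equation}\label{corr}
\|\vt^1\|_{W^{i,\infty}(\R^3_+)}+\|U^1\|_{C^i(B_R)}\le C_{i,R}\,\gamma\|\Sigma\|_{L^1}.
\end{equation}

\begin{lemma}\label{limit}
Let $\Sigma$ be supported in $K$ with $(\Sigma,0)\in\mathcal Y$, and let $(U,\vt)$ be the corresponding solution from Lemma \ref{weighted}. For $\ell\le1$,
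\[
\|\vt-\vt^\circ\|_{L^\infty}+\|\nabla(\vt-\vt^\circ)\|_{L^6}+\|U-U^\circ\|_{H^1(B_R)}\le C(\gamma,K,R)\,\ell\,\|\Sigma\|.
\]
In particular, the solution operator extends to all $\Sigma\in L^2(K)$.
\end{lemma}

\begin{proof}
By mollification we may assume that $\Sigma$ is smooth. Insert $(1+\mu\gamma)^{-1}(U^\circ,\vt^\circ)$ into \eqref{lin}. By \eqref{tilt} and \eqref{static}, the only residual is
\[
(1+\mu\gamma)^{-1}\bigl(\kappa(\dot U^\circ,v)+\mu(\dot\vt^\circ,\curl v)\bigr).
\]
The norms of $\psi$ in $H^3_{loc}$ and of $V$ in $H^1_{loc}$ are at most $C\|\Sigma\|$. With \eqref{kernel}, the relation $\dot h_2=\dot h-4\gamma\p_z^2h_2$ and the bounds for harmonic functions, we get
\[
\|\ddot\vt^\circ\|+\|\ddot U^\circ\|_{H^{-1}}\le C\|\Sigma\|.
\]
Apply \eqref{energy} to the difference $(U^d,\vt^d)$ of the exact and approximate solutions. This yields
\[
\|\nabla\dot\vt^d\|^2+\gamma\|\Delta\dot\vt^d\|^2\le C(\kappa+\kappa^2/\mu+\mu)\|\Sigma\|^2\le C\ell^2\|\Sigma\|^2.
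\]
Now \eqref{axis} controls $\vt^d$, and \eqref{tilt} controls $\curl U^d$ in $L^6+L^2$. Extend $U^d$ by zero and apply the Calder\'on--Zygmund inequality.
\end{proof}

\section{A thin ring of high viscosity}\label{sec5}

\subsection{The field of a ring under tension}
In the meridional half-plane put $y_0=(1,2)$, $\zeta=(\rho-1,z-2)$ and $r=|\zeta|$. For small $\delta>0$ set
\[
\Lambda=\log(1/\delta),\qquad\gamma=\Lambda^{-2},\qquad E=e_\varphi\otimes e_\varphi-\tfrac13\mathbb I .
\]
Let $\omega\ge0$ be smooth, axisymmetric and supported in $\{r\le\delta\}$, with $\int\omega\,dy=1$ and $|\nabla^i\omega|\le C_i\delta^{-2-i}$. Constants $C$ in this section do not depend on $\delta$.

Up to a gradient, $\diverg(\omega E)=-\omega e_\rho/\rho$. As $\delta\to0$, the field $\vt^0[\omega E]$ therefore tends to $\vt_*=\theta_*e_\varphi$, where
\begin{gather*}
\theta_*=-\frac1{2\pi}\int_0^{2\pi}\p_{z'}\Delta_yG_3\bigl((\rho,0,z),(\cos\varphi,\sin\varphi,2)\bigr)\cos\varphi\,d\varphi,\\
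8\pi\Delta_yG_3=R_--R_++\frac{2zz'}{R_+}+\frac{2zz'^2(z+z')}{R_+^3}.
\end{gather*}
The singular part of $\theta_*$ is $\zeta_2(16\pi^2)^{-1}\int R_-^{-1}\cos\varphi\,d\varphi$. By the logarithmic expansion of the complete elliptic integrals, near $y_0$ we have
\begin{equation}\label{sing}
\theta_*=k_0(\zeta)\,\zeta_2\log(1/r)+k_1(\zeta),\qquad k_0,k_1\text{ smooth},\quad c_0:=k_0(0)>0.
\end{equation}

At $y_0$ one computes
\[
8\pi\p_{z'}\Delta_yG_3=48\bigl(R_+^{-3}-16R_+^{-5}\bigr),\qquad R_+^2=18-2\cos\varphi .
\]
This is a strictly decreasing function of $\cos\varphi$, because $3R_+^2<80$. Hence $\theta_0:=\theta_*(y_0)>0$. From now on
\[
K=\{|\theta_*|\ge\theta_0/2\}.
\]
This is a compact neighbourhood of the ring $\{r=0\}$, and it avoids the wall and the axis.

Rings near $y_0$ obey \eqref{sing} uniformly. By superposition, the azimuthal component $\theta^0$ of $\vt^0[\omega E]$ satisfies
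\begin{equation}\label{loggrad}
\nabla_\zeta\theta^0=c_0\Bigl(0,\log\frac1{r+\delta}\Bigr)+O(1)\quad\text{near }y_0.
\end{equation}
Moreover, $\nabla(\vt^0[\omega E]-\vt_*)$ is $O(\delta/r)$ for $2\delta\le r\le1$. It is thus bounded by a positive power of $\delta$ in $L^2\cap L^8$.

\subsection{Producing the tension by viscosity}
For a given function $m\ge0$ we look for $\Sigma\in L^2(K;\Sz)$ and $\sigma\in\R$ with
\begin{equation}\label{border}
\Sigma=mD(U)+\sigma\omega E,\qquad(\Sigma,E)=\tfrac23 .
\end{equation}
Eventually $\sigma$ must vanish. Put $M_*=\frac83\|\nabla\vt_*\|^{-2}$.

\begin{prop}\label{core}
Let $\delta$ be small, $M\in[M_*/2,2M_*]$, $m=M\omega$ and $U=U^\circ[\Sigma]$. Then the linear operator in \eqref{border} is invertible on $L^2(K)\times\R$. Uniformly in $M$, the solution and the field $\tilde\vt=\vt^0[\Sigma-\omega E]$ satisfy
\begin{gather*}
\sigma=1-M/M_*+o(1)\quad\text{as }\delta\to0,\qquad\|\Sigma\|_{L^1}\le C,\\
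\|\nabla\tilde\vt\|^2\le C\delta,\qquad\|\nabla^2\tilde\vt\|\le C,\qquad\|\nabla\tilde\vt\|_{L^\infty}\le C\sqrt\Lambda .
\end{gather*}
\end{prop}

\begin{proof}
Consider stresses $\tilde\Sigma=\omega Y$ with $Y\in L^2(\omega\,dy)$ and $(\tilde\Sigma,E)=0$. A tilde marks the fields generated by $\tilde\Sigma$. Put $N=\|\nabla\tilde V\|+\|\tilde\Sigma\|_{L^1}$.

\medskip\noindent\textit{Step 1: Localization.}
We claim that for equivariant solenoidal $v$,
\begin{equation}\label{key}
|(\tilde\Sigma,D(v))|\le CN\|v\|_{H^1(r<2\delta)}.
\end{equation}
Normalize the last norm to one. The solenoidal field
\[
v_0=\rho^{-1/2}e_\rho-\tfrac12\rho^{-3/2}\zeta_2e_3
\]
has $D(v_0)=\frac32E+O(\delta)$ on the tube $\{r<2\delta\}$. Choose $a_0,a_1=O(1/\delta)$ so that both components of $v_1=v-a_0v_0-a_1e_3$ have mean zero there. Then $\|v_1\|_{H^1}\le C$ on the tube.

By Poincar\'e's inequality on the meridional disc, $v_1$ has $L^2$-norm $O(\delta)$, and its mean-free stream function has $L^2$-norm $O(\delta^2)$. Cutting off the stream function gives a solenoidal $v_2$ supported in the tube, with $v_2=v_1$ on $\{r\le\delta\}$ and $\|\nabla v_2\|\le C$. By \eqref{static},
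\[
(\tilde\Sigma,D(v))=-(\nabla\tilde V,\nabla v_2)+a_0\,O(\delta)\|\tilde\Sigma\|_{L^1},
\]
which proves \eqref{key}.

\medskip\noindent\textit{Step 2: Coercivity.}
Since $-\Delta\tilde\vt=\curl\tilde V+\tilde h$, we have $\|\nabla^2\tilde\vt\|+\|\tilde\psi\|_{H^3_{loc}}\le CN$. In particular, $\tilde\psi$ and $\nabla\tilde\psi$ are locally bounded by $CN$. The tube has volume $O(\delta^2)$, so \eqref{work}, \eqref{corr} and \eqref{key} give
\[
\|\nabla\tilde\vt\|^2+|(\tilde\Sigma,D(\tilde U^1))|\le C\delta N^2.
\]
We also have $\|\tilde\Sigma\|_{L^1}^2\le\int\omega|Y|^2$ and $\delta\ll\gamma$. With \eqref{work} this yields
\begin{equation}\label{coerc}
\int\omega|Y|^2-M(\tilde\Sigma,D(\tilde U^\circ))\ge\frac12\int\omega|Y|^2+C^{-1}\gamma N^2.
\end{equation}

For $\Sigma=\omega E+\omega Y$, system \eqref{border} says that $Y-MD(U^\circ[\Sigma])$ is orthogonal in $L^2(\omega\,dy)$ to all admissible $Y$, and that
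\[
\sigma=1-\tfrac32M(\omega E,D(U^\circ[\Sigma])).
\]
By \eqref{coerc} and the Lax--Milgram lemma there is a unique solution. A general right-hand side reduces to the same form after we subtract it, and a multiple of $\omega E$, from $\Sigma$.

\medskip\noindent\textit{Step 3: Bounds.}
The kernels that take the force $-\omega e_\rho/\rho$ to $\nabla^2\psi$ and $V$ are $O(R_-^{-1})$. The kernel for $\nabla V$ is $O(R_-^{-2})$. For the stress $\omega E$ we thus have $|\nabla^2\psi|+|V|\le C\Lambda$ and $|\nabla V|\le C/\delta$ on the tube. Hence
\[
\|U^\circ[\omega E]\|_{H^1(r<2\delta)}\le C(\delta\Lambda+\gamma)\le C\gamma,\qquad\|\nabla V[\omega E]\|^2\le C\Lambda.
\]
For the solution, the left side of \eqref{coerc} equals $M(\tilde\Sigma,D(U^\circ[\omega E]))$. By \eqref{key} this is at most $C\gamma N$. So $N\le C$, which proves the bounds in $L^1$ and $L^2$.

By Agmon's inequality, $\tilde\psi=O(\delta^{1/4})$ in $W^{1,\infty}_{loc}$. Since $E:D(v)=v_\rho/\rho$, the contribution of $\tilde\psi$ to $\sigma$ tends to zero. The contributions of $\gamma V$ and $U^1$ are $O(\gamma\Lambda)$. By \eqref{work},
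\[
(\omega E,D(U^\circ[\Sigma]))\to\tfrac14\|\nabla\vt_*\|^2,
\]
which gives the formula for $\sigma$.

Finally, $V=V[\Sigma]$ solves
\[
(\nabla V,\nabla v)+\gamma(mD(V),D(v))=-\bigl(mD(\dot\psi+U^1)+\sigma\omega E,D(v)\bigr).
\]
Difference quotients bound $V$ in $H^2$ near the ring by a negative power of $\delta$. The same then holds for $\tilde\vt$ in $H^3$. The Brezis--Gallouet inequality \cite{BG} in the meridional plane,
\[
\|f\|_{L^\infty}\le C(1+\|f\|_{H^1})\sqrt{\log(2+\|f\|_{H^2})},
\]
gives the bound for $\nabla\tilde\vt$ near the ring. Elsewhere \eqref{kernel} applies.
\end{proof}

\subsection{Recognizing the ring from the value of $Q$}
For a tilt field $n=\theta e_\rho$ put
\[
\Sc=\sum_i\p_in\otimes\p_in=|\nabla\theta|^2e_\rho\otimes e_\rho+\frac{\theta^2}{\rho^2}\,e_\varphi\otimes e_\varphi,
\]
and extend $\Sc$ oddly across the wall. The solution of $\dot J-\gamma\Delta J=\Sc$ that has degree $0$, grows at most polynomially and vanishes on the wall is
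\begin{equation}\label{mehler}
J(y)=2\int_0^1\bigl(e^{\gamma(1-\tau^2)\Delta}\Sc\bigr)(\tau y)\,\frac{d\tau}\tau=:j_1\,e_\rho\otimes e_\rho+j_2\,e_\varphi\otimes e_\varphi .
\end{equation}
It is unique because the tempered solutions of the homogeneous equation are constant. Oddness gives $|J(y)|\le C_\gamma\langle y\rangle\|\Sc\|_{L^3}$. In Section \ref{sec6}, $J$ will appear as the second-order part of $Q-Q_*$.

\begin{remark}\label{rem}
In the whole space, $\dot J-\gamma\Delta J=\Sc$ has no bounded solution unless $\Sc=0$. To see this, integrate the trace against $e^{-|y|^2/4\gamma}$. This is why the singularity is placed on the wall.
\end{remark}

Let $\Theta_M=(|\theta|,j_1,j_2)$ be formed from $\vt^\circ[\Sigma]$, with $\Sigma$ from Proposition \ref{core}. By the estimates above, $\theta\to\theta_*$ uniformly on $\R^3_+$ as $\delta\to0$.

\begin{prop}\label{marker}
There is $r_0>0$ such that for every small $\delta$ there are $\varkappa,c_1,\tau_0>0$ with the following property. Let $\Theta=(\Theta',\Theta_3):K\to\R^2\times\R$ be axisymmetric, with $\|\Theta-\Theta_M\|_{C^1(K)}\le\tau_0$ for some $M\in[M_*/2,2M_*]$. Then:
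\begin{itemize}
\item[(i)] For $y,y'$ in the meridional disc $\{r\le\sqrt\delta\}$,
\[
|y-y'|\le|\Theta'(y)-\Theta'(y')|,\qquad|\Theta_3(y)-\Theta_3(y')|\le\varkappa|\Theta'(y)-\Theta'(y')|.
\]
\item[(ii)] The sets $\Theta'(\{r\le2\delta\})$ and $\Theta'(\{\sqrt\delta\le r\le r_0\})$ have distance at least $c_1$.
\item[(iii)] On $K\cap\{r\ge r_0/2\}$ we have $y\cdot\nabla\Theta_3\ge\varkappa|y\cdot\nabla\Theta'|+c_1$.
\end{itemize}
\end{prop}

Thus distant parts of the image of $\Theta$ may meet the image of the tube, but only transversally.

\begin{proof}
It is enough to prove the assertions for $\Theta_M$ with a margin.

\medskip\noindent\textit{Step 1: Reduction to the ideal ring.}
By Proposition \ref{core}, the planar Sobolev inequality and \eqref{kernel}, $\nabla\tilde\vt$ is bounded in $L^{16}$. So it is bounded by a positive power of $\delta$ in $L^8$. If we replace $\vt^\circ$ by $\vt_*+\vt^1$, then $\Sc$ changes by at most a positive power of $\delta$ in $L^4$. The formula
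\begin{equation}\label{gradJ}
\nabla J(y)=2\int_0^1\bigl(\nabla e^{\gamma(1-\tau^2)\Delta}\Sc\bigr)(\tau y)\,d\tau
\end{equation}
defines an operator from $L^4$ to $L^\infty$ of norm at most $C\gamma^{-7/8}$. Hence $\nabla J$ changes by $o(1)$. We make this replacement in Steps 2 and 3.

By \eqref{kernel} and \eqref{corr}, $\Sc$ now has bounded derivatives in $\R^3_+$ away from the ring. Near the ring, \eqref{sing} gives $|\nabla^i\Sc|\le Cr^{-i}|\log r|$ for $i=1,2,3$, and
\begin{equation}\label{gradS}
\nabla_\zeta\Sc=2c_0^2\log r\;\mathbf k(\zeta)\,e_\rho\otimes e_\rho+O(1/r),\qquad\mathbf k=\nabla_\zeta\Bigl(\log r+\frac{\zeta_2^2}{r^2}\Bigr).
\end{equation}
The first component of $\mathbf k$ is $\zeta_1(\zeta_1^2-\zeta_2^2)/r^4$. It does not vanish at $\zeta=-y_0$.

\medskip\noindent\textit{Step 2: Near the ring.}
Put $l=\log\frac1{r+\gamma}$. We claim that there is a fixed vector $\mathbf v$ with $\mathbf v_1\ne0$ such that, for small $r$,
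\begin{equation}\label{jasym}
\nabla_\zeta j_1=l^2\mathbf v+O(l),\qquad\nabla_\zeta j_2=O(l)\qquad\text{if }r\le\gamma\text{ or }|\zeta_2|\le|\zeta_1|.
\end{equation}
Write $t=1-\tau$ in \eqref{gradJ}. The point $\tau y$ has coordinate $\tau\zeta-ty_0$, and the heat kernel has width comparable to $\sqrt{\gamma t}$. The part of $\Sc$ away from the ring contributes $O(1)$. So does the jump across the wall, since $\int\gamma^{-1/2}e^{-\tau^2/C\gamma}d\tau=O(1)$.

Let $C_1$ be a large constant, and consider first $t\le C_1(r+\gamma)$. If $r\ge\gamma$, then $\tau y$ has distance at least $r/C$ from the ring, by the cone condition. The integrand is then $O(l/r)$. If $r\le\gamma$, the integrand is $O((\gamma t)^{-1/2}|\log\gamma t|)$. In both cases this range contributes $O(l)$.

For $t\ge C_1(r+\gamma)$ we may omit the heat kernel and evaluate at $-ty_0$. The error is $O((r+\gamma)t^{-2}|\log t|)$, with integral $O(l)$. Inserting \eqref{gradS} and integrating $t^{-1}\log t$ proves \eqref{jasym}, with $\mathbf v$ a nonzero multiple of $\mathbf k(-y_0)$.

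\medskip\noindent\textit{Step 3: Away from the ring.}
We claim that
\[
\dot J-\Sc=\gamma\Delta J=2\gamma\int_0^1\bigl(\Delta e^{\gamma(1-\tau^2)\Delta}\Sc\bigr)(\tau y)\,\tau\,d\tau
\]
tends to zero uniformly on $K\cap\{r\ge r_0/2\}$, for each fixed $r_0$. For small $\iota>0$, split $\Sc$ into a part with bounded second derivatives and a part $\Sc'$ supported within distance $\iota$ of the ring or the wall. The first part contributes at most $C_\iota\gamma$.

For the second part we use
\[
|\gamma\Delta e^{\gamma t\Delta}\Sc'|\le Ct^{-1}e^{2\gamma t\Delta}|\Sc'|.
\]
Consider the $\tau$ for which $\tau y$ lies within $2\iota$ of the ring or the wall. They stay away from $1$, and the integrand is $O(1+\log^2r(\tau y))$. They contribute $O(\iota\log^2\iota)$. The other $\tau$ contribute $o(1)$ by Gaussian decay. Letting $\gamma\to0$ and then $\iota\to0$ proves the claim.

Since $|\theta_*|\ge\theta_0/2$ on $K$, we conclude that
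\begin{equation}\label{far}
y\cdot\nabla j_2\ge1/C(r_0),\qquad|y\cdot\nabla\theta|+|y\cdot\nabla j_1|\le C(r_0)\qquad\text{on }K\cap\{r\ge r_0/2\}.
\end{equation}

\medskip\noindent\textit{Step 4: Conclusion.}
Fix $c_2\in(0,1)$ such that $|\mathbf v\cdot\zeta|\ge|\zeta|/C$ on the cone $\{|\zeta_2|\le c_2|\zeta_1|\}$.

Let $y,y'$ lie in $\{r\le\sqrt\delta\}$, where $l\sim\log(1/\gamma)$. If $y-y'$ is outside the cone, then \eqref{loggrad} and Proposition \ref{core} give $|\theta(y)-\theta(y')|\ge\Lambda|y-y'|/C$. If it is inside, \eqref{jasym} gives $|j_1(y)-j_1(y')|\ge l^2|y-y'|/C$. In both cases $|j_2(y)-j_2(y')|\le Cl|y-y'|$. This proves (i) with $\varkappa=C/\log(1/\gamma)$.

A function bounded in $H^2$ of the plane has modulus of continuity $Cr\sqrt{\log(1/r)}$. Hence, for $\sqrt\delta\le r\le r_0$,
\[
\theta(y)-\theta(y_0)=c_0\zeta_2\log(1/r)+O\bigl(r\sqrt{\log(1/r)}\bigr).
\]
If $r_0$ is small, this exceeds $r$ in modulus outside the cone. Inside the cone, integrating \eqref{jasym} gives $|j_1(y)-j_1(y_0)|\ge r$. On $\{r\le2\delta\}$ the oscillation of $\Theta_M$ is $O(\delta\Lambda)$. This proves (ii).

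Finally, (iii) follows from \eqref{far}, because $\varkappa\to0$ as $\delta\to0$.
\end{proof}

\section{Construction of the viscosity}\label{sec6}

\begin{prop}\label{profile}
There is $\Gamma_0>0$ such that for all $\Gamma\in(0,\Gamma_0)$ and $\eps_0>0$ there are a viscosity $\nu$ as in Theorem \ref{thm2} and $(U,\phi)\in\mathcal Z$ with the following properties. For suitable $\eps,\ell$, the fields \eqref{ansatz} solve \eqref{BE} with $L=0$ in $\R^3_+\times(-\infty,0)$. Moreover, $U\not\equiv0$, $\phi\not\equiv0$ and $\eps\|\phi\|_{L^\infty}\le\eps_0/2$.
\end{prop}

\begin{proof}
Fix $\delta$, and hence $\gamma$, so small that Section \ref{sec5} applies. We also require
\[
|\sigma-1+M/M_*|\le\tfrac14,\qquad\|\theta-\theta_*\|_{L^\infty}\le\theta_0/50,
\]
and $|\theta_*-\theta_0|\le\theta_0/50$ on $\{r\le2\delta\}$. Constants may now depend on $\delta$.

For $\iota>0$, let $\mathcal K_\iota$ be the set of pairs $(m,M)$, where $M\in[M_*/2,2M_*]$, the function $m\in C^1$ is axisymmetric and supported in $K$, and
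\[
0\le m\le2M_*\max\omega,\qquad\|m-M\omega\|_{L^1}\le\iota .
\]

\medskip\noindent\textit{Step 1: The linear problem for $(m,M)\in\mathcal K_\iota$.}
On $L^2(K)$ we have $D(U^\circ[\Sigma])=-\gamma\mathcal P\Sigma+\mathcal T\Sigma$. Here $\mathcal P\Sigma=-D(V[\Sigma])$ is bounded, symmetric and nonnegative, and $\mathcal T$ is compact. The operators $1+\gamma m\mathcal P$ have uniformly bounded inverses, because $1+\gamma\mathcal P^{1/2}m\mathcal P^{1/2}\ge1$.

If $m\to M\omega$ boundedly and in measure, these inverses converge strongly. Their products with $m\mathcal T$ then converge in norm. By Proposition \ref{core} and Lemma \ref{limit}, system \eqref{border} is therefore uniformly invertible for small $\iota$ and $\ell$, where now $U$ solves \eqref{lin} with $(F,G)=(\Sigma,0)$. As $\iota,\ell\to0$, the solutions approach those of Proposition \ref{core}. This holds for $\sigma$, for $\vt$ in $L^\infty$, and for $\nabla\vt$ in $L^6$. By \eqref{mehler}, it also holds for $J$ locally uniformly.

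Eliminating $\Delta\vt$ gives
\begin{multline}\label{interior}
(\mu+\gamma^{-1})(\nabla U,\nabla v)+(mD(U),D(v))\\
=\gamma^{-1}(\dot\vt,\curl v)-\kappa(\dot U,v)-\sigma(\omega E,D(v)).
\end{multline}
We use the interior higher integrability estimate for Stokes systems with bounded measurable coefficients \cite{GM}. It bounds $\nabla U$ in $L^{p_0}_{loc}$ for some $p_0\in(2,3]$, uniformly in $m$ and $\ell$. So $\vt$ and $J$ are bounded in $W^{2,p_0}$ near $K$. By axisymmetry they are bounded in $C^{1,1-2/p_0}$ there.

We can thus fix $\iota$ and $\ell_0$ such that, for $\ell<\ell_0$ and $(m,M)\in\mathcal K_\iota$, the map $\Theta=(|\theta|,j_1,j_2)$ satisfies
\begin{equation}\label{close}
\begin{gathered}
\|\Theta-\Theta_M\|_{C^1(K)}<\tau_0,\qquad\|\theta-\theta_*\|_{L^\infty}<\theta_0/20,\\
|\sigma-1+M/M_*|<\tfrac12,
\end{gathered}
\end{equation}
with a uniform margin. Put $\Gamma_0=\gamma\ell_0^2$. For the given $\Gamma$, fix $\ell=\sqrt{\Gamma/\gamma}$, and then $\alpha$ as in Lemma \ref{weighted}.

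\medskip\noindent\textit{Step 2: The nonlinear problem.}
Assume in addition $\|m\|_{C^1}\le B$, where $B$ is fixed in Step 3. Add a given $(F_1,G_1)\in\mathcal Y$ to the forcing $(\Sigma,0)$. Then \eqref{border} is still uniquely solvable, and \eqref{interior} acquires terms that are linear in $(F_1,G_1)$.

Dilations preserve solenoidal fields. So we may apply the interior energy estimate for \eqref{interior} to difference quotients with respect to dilation. This bounds $y\cdot\nabla\nabla U$ in $L^2$ near $K$, and hence $(\Sigma,0)$ in $\mathcal Y$. We obtain a bounded affine map $(F_1,G_1)\mapsto(U,\phi,\sigma)$ into $\mathcal Z\times\R$, which depends continuously on $m\in C^1$.

By Lemma \ref{weighted} and Banach's fixed-point theorem, we can solve
\[
(F_1,G_1)=\eps\mathcal N(U,\phi)
\]
for all $\eps$ below a threshold that depends on $B$. The solution is continuous in $m$, and it lies within $O(\eps)$ of the solution of Step 1.

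Define $2\times2$ matrices by
\begin{equation}\label{coord}
P=\frac{2s}\eps(\phi_{ij})_{i,j\le2},\qquad J=\frac{P-n\otimes n}{2\gamma}.
\end{equation}
With $g=\curl U\times e_3$, the horizontal block of the equation for $\phi$ is
\begin{equation}\label{Peq}
\dot P-\gamma\Delta P+\eps\beta U\cdot\nabla P=g\otimes n+n\otimes g.
\end{equation}
Since $\eps P=O(\eps)$ in the norm of $\mathcal Z$, Lemma \ref{weighted} shows that $P$ converges as $\eps\to0$. In the limit, $\dot n-\gamma\Delta n=g$, and so $\dot J-\gamma\Delta J=\Sc$. Thus the matrix $J$ in \eqref{coord} converges uniformly to the matrix \eqref{mehler} of Step 1.

After elimination of $\Delta\phi$, the nonlinear terms change the coefficients of \eqref{interior} by $O(\eps)$ in $L^\infty$, and they add stresses that are bounded in $L^3_{loc}$. Higher integrability and \eqref{Peq} again give uniform H\"older bounds for $\nabla n$ and $\nabla J$ on $K$. Hence, for small $\eps$, the nonlinear solution satisfies \eqref{close}, with $\Theta$ now formed from \eqref{coord}.

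\medskip\noindent\textit{Step 3: Making $m$ a function of $\Theta$.}
Put $\hat M=M+M_*\sigma$. By \eqref{close}, $\hat M\in[M_*/2,2M_*]$. For small $\eta>0$ define $f_0:\R^2\times\R\to[0,\infty)$ by
\[
f_0(Z',Z_3)=\hat M\omega(y)\Bigl(1-\frac{|Z_3-\Theta_3(y)|}\eta\Bigr)_+\quad\text{if }Z'=\Theta'(y),\ r(y)\le2\delta,
\]
and by $f_0=0$ otherwise. By Proposition \ref{marker}(i), $f_0$ is well defined and has Lipschitz constant at most $C/\eta$. In the supremum norm it depends continuously on $(\Theta,\hat M)$.

Let $f$ be the mollification of $f_0$ at scale $\eta^2$, and put $\hat m=f\circ\Theta$ on $\R^3_+$. By \eqref{close}, $\hat m$ is supported in $K'=\{|\theta_*|\ge3\theta_0/4\}$. Also $0\le\hat m\le2M_*\max\omega$ and $\|\hat m\|_{C^1}\le C/\eta$. By (i) and (ii),
\[
|\hat m-\hat M\omega|\le C\eta\quad\text{on }\{r\le r_0\}.
\]

To treat the remaining points, note that by (i) there is a $\varkappa$-Lipschitz function $H$ on $\R^2$ with $\Theta_3=H(\Theta')$ on $\{r\le2\delta\}$. Wherever $\hat m\ne0$, we have $|\Theta_3-H(\Theta')|\le2\eta$. Cover $K'\cap\{r\ge r_0\}$ by a fixed finite family of balls contained in $K\cap\{r\ge r_0/2\}$. By (iii), the function $\Theta_3-H(\Theta')$ increases along rays in each ball, at a rate bounded below. Hence
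\[
|\{\hat m\ne0\}\cap\{r\ge r_0\}|\le C\eta,
\]
and so $\|\hat m-\hat M\omega\|_{L^1}\le C\eta$.

The constants in this step use only \eqref{close}. They do not depend on $B$ or $\eps$. We therefore choose first $\eta$ with $C\eta\le\iota$, then $B\ge C/\eta$, and finally $\eps$. The map $(m,M)\mapsto(\hat m,\hat M)$ then sends the closed convex set $\mathcal K_\iota\cap\{\|m\|_{C^1}\le B\}$ into itself. It is continuous, and it is compact by the H\"older bound for $\nabla\Theta$. Schauder's theorem gives a fixed point. At this point $\sigma=0$ and $m=f\circ\Theta$, so \eqref{lin} and \eqref{FG} hold.

\medskip\noindent\textit{Step 4: Definition of $\nu$.}
With $\phi=(Q-Q_*)/\eps$, the pair $(n,J)$ from \eqref{coord} is a global smooth coordinate system on $\Sz$. For $n\ne0$, let $j_1,j_2,j_{12}$ be the entries of $J$ in the basis $n/|n|$, $n^\perp/|n|$. Let $\chi_0\in C_0^\infty(\R)$ be nonnegative with $\chi_0(0)=1$, and set
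\[
\nu(Q)=\nu_0+(\beta\ell)^{-2}f(|n|,j_1,j_2)\,\chi_0(j_{12}).
\]
The second term vanishes near $n=0$, so $\nu$ is smooth. This term is supported within distance $C\eps$ of $Q_*$. Along the solution $j_{12}=0$ by symmetry, and hence $\nu(Q)$ is given by \eqref{ansatz}.

Finally, $U\not\equiv0$ by \eqref{border}, and $\phi\not\equiv0$ by \eqref{close}. Taking $\eps$ small gives the conditions that involve $\eps_0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec7}

Let $(u^s,Q^s)$ be the solution from Proposition \ref{profile}, and let $(U_*,\Phi)$ be its value at $t=-1$. Parabolic scaling changes only $a,b,c$. We may therefore assume that $\Omega\cap\{|x|<3\}=B_3$ and that $Q_D=Q_*$ on the flat part of $\p B_3$. By reflection, $Q_D$ is smooth on $\overline{B_2}$. Choose $p>4$ so that
\[
\varsigma:=\tfrac12-\tfrac2p<\alpha .
\]
We seek a solution of \eqref{abstract} for small negative times in the form $w^a+w$, where
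\[
w^a=\CC_1(u^s,Q^s-Q_D).
\]

\medskip\noindent\textit{Step 1: Rescaling.}
An integer $k$ will be fixed in Step 3. On $[-4^{-n},-4^{-n-k}]$ we replace $(u,q)$ by
\[
(2^{-n}u,q)(2^{-n}y,4^{-n}t).
\]
This gives a problem on $\Omega_n=2^n\Omega$ for $t\in[-1,-4^{-k}]$, with $L$ replaced by $4^{-n}L$. Let $X_n$ and $X_\infty$ be the space $X$ over $\Omega_n$ and $\R^3_+$. Passing from $\Omega_n$ to $\Omega_{n+k}$ multiplies the norm of $X$ by $2^{-k\varsigma}$.

Constants below do not depend on $n$. By scaling from $n=0$, the cut-off $\CC_{2^n}$ is uniformly bounded from $X_n$ to $X_\infty$ and from $X_\infty$ to $X_n$. For $1\le R\le2^{n+1}$, interpolation gives
\begin{equation}\label{local}
\|q\|_{L^\infty(B_R)}+\|(u,\nabla q)\|_{L^3(B_R)}\le CR^\varsigma\|w\|_{X_n}.
\end{equation}

By \eqref{annuli} and \eqref{Zb}, $|w^a|_*$ is bounded independently of $k$. The rescaled fields satisfy
\begin{equation}\label{wa}
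\|\langle y\rangle^\alpha(\nabla u^a,\nabla^2q^a)\|+\|\langle y\rangle^\alpha\p_t(u^a,\nabla q^a)\|_{H^1}\le C_k .
\end{equation}
Put $\mathcal W=\VV'+\HH$. The residual obeys
\begin{equation}\label{res}
\|\p_tw^a+\A(w^a)w^a\|_{\mathcal W}\le C_k2^{-n\alpha}.
\end{equation}
To see this, test the residual with $\tilde w$ and subtract the equation for $(u^s,Q^s)$ tested with $\CC_{2^n}\tilde w$. Only integrals over $A_{2^n}$ remain. Those with a time derivative are at most $C_k2^{-n\alpha}\|\tilde w\|_\HH$, and the others are at most $C_k2^{-n\alpha}\|\tilde w\|_\VV$.

\medskip\noindent\textit{Step 2: The linearized equation.}
Let $\mathcal Rw=(\A'(w^a)w)w^a$. Summing over dyadic annuli, and using \eqref{local}, \eqref{wa} and $\varsigma<\alpha$, we obtain
\[
\|\mathcal Rw\|_{\VV'}\le C_k\|w\|_{X_n}.
\]
The region $|y|>R$ contributes at most $C_kR^{\varsigma-\alpha}\|w\|_{X_n}$ to this bound. We also have $\|\mathcal Rw\|_{\VV'}\le C_k|w|_*$.

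By \eqref{wa}, $\A(w^a)$ is Lipschitz in time. Step 1 of Section \ref{sec3} applies with uniform constants, both to $\A(w^a(t))$ on $\VV'$ and to $1+\A(w^a(t))$ on $\mathcal W$. Freezing the coefficients on short intervals, we solve
\begin{equation}\label{linw}
w'+\A(w^a)w+\mathcal Rw=g
\end{equation}
with the estimate
\begin{equation}\label{MR}
\begin{split}
\|w\|_n&:=\sup_t\|w\|_{X_n}+\|w\|_{L^p(\VV)}+\|w'\|_{L^p(\mathcal W)}\\
&\le C_k\bigl(\|w(-1)\|_{X_n}+\|g\|_{L^p(\mathcal W)}\bigr).
\end{split}
\end{equation}
The increment $w(t)-w(-1)$ is controlled in $\mathcal W\cap X_n$. By Lemma \ref{mult},
\begin{equation}\label{incr}
\|w(t)-w(-1)\|_\HH+|w(t)-w(-1)|_*\le C\|w\|_n .
\end{equation}

Define $\LL_n:X_n\to X_{n+k}$ by solving \eqref{linw} with $g=0$ and rescaling the final value. A bounded sequence $x_n\in X_n$ has a subsequence that converges in $L^2_{loc}$ to some $x\in X_\infty$. Weak limits of the corresponding solutions solve the linearized problem in $\R^3_+$ with datum $x$. By \eqref{incr}, two such limits differ by a solution of finite energy with zero datum. The energy estimate and Lemma \ref{mult} show that they agree.

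Every $x\in X_\infty$ arises in this way, from $x_n=\CC_{2^n}x$. So there is a bounded operator $\LL$ on $X_\infty$ such that, for bounded sequences,
\begin{equation}\label{conv}
x_n\to x\ \text{ in }L^2_{loc}\qquad\Longrightarrow\qquad\LL_nx_n\to\LL x\ \text{ in }L^2_{loc}.
\end{equation}

\medskip\noindent\textit{Step 3: Contraction up to a compact term.}
We claim that, for suitable $k$ and $R$ and all large $n$,
\begin{equation}\label{LY}
\|\LL_nx\|_{X_{n+k}}\le\tfrac14\|x\|_{X_n}+R\|x\|_{L^2(B_R)}.
\end{equation}
Let $\A_n=\A(w^a(-1))$. The semigroups $e^{-t\A_n}$ are bounded on $X_n$ by a constant $C_0\ge1$ that does not depend on $k$. Fix $k$ with $C_02^{-k\varsigma}<1/4$. Arguing by contradiction, it suffices to prove
\[
\limsup\|\LL_nx_n\|_{X_{n+k}}\le C_02^{-k\varsigma}
\]
whenever $\|x_n\|_{X_n}\le1$ and $x_n\to0$ in $L^2_{loc}$.

For $0<\iota<1$ let $w_n(t)=e^{-(t+1+\iota)\A_n}x_n$. By analyticity, $w_n$ is bounded in $\VV$ and $w_n'$ is bounded in $\HH$. The uniqueness argument of Step 2 shows that $w_n(t)\to0$ in $L^2_{loc}$. Test $\A_nw_n=-w_n'$ with $\CC_Rw_n$, for any fixed $R$. The leading coupling terms cancel, and Rellich's theorem gives
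\[
\int\chi_R\bigl(\nu|D(u_n)|^2+\Gamma|\Delta q_n|^2\bigr)\to0.
\]
Thus $w_n(t)\to0$ in $H^1\times H^2$ on bounded sets.

Outside $B_R$, estimate \eqref{wa} shows that $w^a(t)-w^a(-1)$ is $O(R^{-\alpha})$ in the norms on the left of \eqref{local}. Together with the tail bound for $\mathcal R$, this gives
\[
(\A(w^a)-\A_n+\mathcal R)w_n\to0\quad\text{in }L^p(\VV').
\]
By \eqref{MR}, $\limsup\|\LL_nw_n(-1)\|_{X_{n+k}}\le C_02^{-k\varsigma}$.

The remaining datum $x_n-w_n(-1)$ has $\HH$-norm at most $C\iota^{1/4}$. By the energy estimate, its solution has norm at most $C_k\iota^{1/4}$ in $\HH\cap\VV$ at some time. By \eqref{MR}, a bound of the same size holds in $X_n$ at the final time. Letting $\iota\to0$ proves \eqref{LY}.

\medskip\noindent\textit{Step 4: Choice of the unstable directions.}
Iterating \eqref{LY} and using \eqref{conv}, we find
\[
\|\LL^ix\|_{X_\infty}\le C4^{-i}\|x\|_{X_\infty}+C\sum_{j<i}\|\LL^jx\|_{L^2(B_R)}.
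\]
The sum is a compact seminorm. Hence the essential spectral radius of $\LL$ is at most $1/4$, see \cite{Hen}. Choose $\lambda\in(1/2,1)$ such that $\LL$ has no spectrum of modulus $\lambda$. Let $\Pi$ be the spectral projection for the spectrum of larger modulus; it has finite rank. By density, $\ker\Pi$ has a complement $X^u$ that consists of fields in $\HH\cap\VV$ with bounded support.

Let $n_i=n_0+ik$ and consider
\begin{equation}\label{disc}
x_{i+1}=\LL_{n_i}x_i+g_i\quad(0\le i<N),\qquad x_0\in X^u.
\end{equation}
If $N<\infty$ we require $\Pi\CC_{2^{n_N}}x_N=0$. If $N=\infty$ we require that $\lambda^{-i}\|x_i\|$ is bounded. Here $\|x_i\|$ and $\|g_i\|$ are the norms in $X_{n_i}$ and $X_{n_{i+1}}$. We claim that for large $n_0$,
\begin{equation}\label{dich}
\sup_i\lambda^{-i}\|x_i\|\le C\sup_i\lambda^{-i}\|g_i\|,
\end{equation}
with $C$ independent of $n_0$ and $N$.

Suppose not. Then there are solutions with $n_0\to\infty$ for which the left side equals $1$ and the supremum on the right tends to $0$. Recentre and renormalize them at an index where $\lambda^{-i}\|x_i\|\ge3/4$. By \eqref{conv}, a subsequence converges to an orbit of $\LL$ on an interval of integers, bounded by $C\lambda^i$. This orbit is nonzero: if the chosen index is the initial one, because $\dim X^u<\infty$, and otherwise by \eqref{LY}.

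The $\Pi$-component of the orbit vanishes. This follows from the terminal condition if the interval is bounded above, and from the growth bound if it is not. The remaining component then vanishes too. This follows from $X^u\cap\ker\Pi=\{0\}$ if the interval is bounded below, and from the growth bound if it is not. This contradiction proves \eqref{dich}.

For finite $N$, the terminal condition is a square linear system for $x_0$. It is injective by \eqref{dich}, and therefore solvable. Letting $N\to\infty$ gives a unique solution for $N=\infty$.

Return to the interval $[-4^{-n_0},0)$ and put
\[
\|w\|_\lambda=\sup_i\lambda^{-i}\|w\|_{n_i}.
\]
By \eqref{MR} and \eqref{dich}, equation \eqref{linw} has a linear solution operator with rescaled initial value in $X^u$ and
\[
\|w\|_\lambda\le C\sup_i\lambda^{-i}\|g\|_{L^p(\mathcal W(\Omega_{n_i}))}.
\]
For any $w$ with initial value in $X^u$, summing \eqref{incr} gives
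\begin{equation}\label{star}
\sup_t|w(t)|_*\le C\|w\|_\lambda .
\end{equation}

\medskip\noindent\textit{Step 5: Conclusion of the proof.}
The sum $w^a+w$ solves \eqref{abstract} if $w$ solves \eqref{linw} with a right-hand side $g$ made of three terms.

The first term is minus the residual \eqref{res}. The second is $(0,4^{-n}\Gamma L(Q))$. Since $|\Omega_n|=8^n|\Omega|$, its norm in $\VV'$ and its Lipschitz constant with respect to $|\cdot|_*$ are $O(2^{-n/2})$. The third term is
\[
\mathcal Q(w)=\mathcal Rw-\bigl(\A(w^a+w)-\A(w^a)\bigr)(w^a+w).
\]
The map $\A$ is affine apart from the smooth function $\nu$. So \eqref{local} and \eqref{wa} give
\begin{multline*}
\|\mathcal Q(w_1)-\mathcal Q(w_2)\|_{L^p(\VV')}\le C\sup_t\bigl(|w_1|_*+|w_2|_*\bigr)\|w_1-w_2\|_n\\
+C\sup_t|w_1-w_2|_*\,\|w_2\|_n .
\end{multline*}

We have $2^{-k/2}<2^{-k\alpha}<\lambda$. By \eqref{star} and Step 4, the resulting fixed-point map is therefore a contraction of the ball $\|w\|_\lambda\le C2^{-n_0\alpha}$, provided $n_0$ is large. Its fixed point gives a solution of \eqref{abstract} on $[-4^{-n_0},0)$ in the class of Theorem \ref{thm1}.

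Since $\|w\|_{n_i}\to0$, estimate \eqref{local} gives the convergence to $(U_*,\Phi)$. As $U_*\not\equiv0$, there is $R$ such that, for small $|t|$,
\[
C^{-1}\le\|u(t)\|_{L^3(B_{R\sqrt{|t|}})}\le C|t|^{1/4}\|\nabla u(t)\|.
\]
So the solution cannot be continued to $t=0$. The bound for $Q-Q_*$ follows from Proposition \ref{profile} and \eqref{star}.

Finally, take any time in $(-4^{-n_0},0)$ as the new initial time. By Theorem \ref{thm1}, the datum then lies in $\VV$. If $\p\Omega\in C^3$ and $Q_D\in H^3$, the same theorem gives \eqref{class} up to every time before the singularity. \qed

\end{document}
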